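\documentclass[12pt]{iopart}
\usepackage{amsfonts,bm}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\begin{document}
\jl{1}
\letter{Exact relations between Madelung type constants in different odd dimensions}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Madelung type constant ${\cal C}(d|\nu)$ of finite-size scaling is known in closed form for $d=1,2,4,6,8$. We prove that in odd dimensions it obeys a reciprocity law which exchanges the dimension with the exponent. For integers $r,s\ge2$, the numbers $\pi^\nu{\cal C}$ at $(d,\nu)=(2r+1,s)$ and at $(2s+1,r)$, taken over all genera of rational lattices, span the same vector space over the rationals. For $r=1$ the same holds after one explicit class number series is adjoined. The law is made explicit for hypercubic lattices in every odd dimension. In particular it expresses the short-range constants in five and seven dimensions exactly through absolutely convergent sums in three.
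\end{abstract}
\pacs{05.70.Jk, 64.60.-i, 02.10.De}

\section*{}
The shift of a critical point in a finite periodic system is measured by the Madelung type constant (see \cite{brezin,ct} and references therein)
\begin{equation}\label{C}
\fl {\cal C}(d|\nu)=\int_0^\infty dx\,x^{d/2-\nu-1}
\left[\Big(\sum_{l\in\Z}e^{-xl^2}\Big)^{d}-1-\Big(\frac\pi x\Big)^{d/2}\right],
\qquad 0<\nu<\frac d2 .
\end{equation}
Chamati and Tonchev \cite{ct} expressed it through the analytically continued Epstein zeta function,
\begin{equation}\label{CZ}
{\cal C}(d|\nu)=\pi^{d/2-2\nu}\Gamma(\nu)Z_d(\nu),\qquad
Z_d(\nu)={\sum_{\bm l\in\Z^d}}'|\bm l|^{-2\nu},
\end{equation}
and noted that $\pi^\nu{\cal C}(d|\nu)$ is invariant under $\nu\to d/2-\nu$. They deduced closed forms for $d=1,2,4$, and those for $d=6,8$ follow likewise from \cite{zucker}. For $d=3$ and $5$ they gave numerical values.

Other work on odd dimensions has produced rapidly convergent expansions \cite{crandall,edery,book,recent}. These include a recursion in the dimension for the alternating sum
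\[
M_d(\nu)={\sum_{\bm l\in\Z^d}}'(-1)^{l_1+\cdots+l_d}|\bm l|^{-2\nu},
\]
each step of which contributes an infinite series of Bessel functions \cite{bcs}. We have found no finite identity in the literature connecting these constants in two different odd dimensions $d\ge3$.

In this letter we show that such identities exist in all odd dimensions. They come from a second symmetry of $\pi^\nu{\cal C}(d|\nu)$, which exchanges $d$ with $2\nu+1$. The simplest instance is
\[
M_5(1)=-\frac{10}{3\pi^2}\left[Z_3(2)+2M_3(2)\right].
\]

To state the general law, let $\Lambda$ be a lattice of rank $d$ with a positive definite rational quadratic form $Q$. Define $Z_\Lambda$ and ${\cal C}_\Lambda$ by (\ref{CZ}) with $Q(\bm l)$ in place of $|\bm l|^2$. A bar denotes the average over the finitely many classes in the genus of $\Lambda$, with weights proportional to $1/|{\rm Aut}|$. It can be dropped for $\Z^d$, the checkerboard lattice $D_d$ and its dual $D_d^*$ when $d\le8$, since their genera have one class \cite{cs}. Let ${\cal M}(d|\nu)$ be the $\Q$-linear span of the numbers $\pi^\nu\bar{\cal C}_\Lambda(\nu)$ over all $\Lambda$ of rank $d$. Our main result is that, for integers $r,s\ge2$,
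\begin{eqnarray}
{\cal M}(2s+1|r)={\cal M}(2r+1|s),\label{main}\\
{\cal M}(2s+1|1)={\cal M}(3|s)+\Q\,\pi^{3/2-s}K_s,\label{main1}
\end{eqnarray}
where
\begin{equation}\label{K}
K_s=\sum_{N\ge1}\frac{H(N)}{N^s}-\frac{(-1)^s}2\zeta(2s-1)
\end{equation}
and $H(3)=\frac13$, $H(4)=\frac12$, $H(7)=1,\dots$ are the Hurwitz class numbers. For $s>r$ the left hand sides are defined only by continuation, while the right hand sides converge absolutely. Together with $\nu\to d/2-\nu$, this lowers the dimension of every genus-averaged constant with $d$ odd, $2\nu$ an integer and $1\le\nu\le d/2-1$.

For hypercubic lattices the law is fully explicit. Cohen's numbers $H(r,N)$ \cite{cohen} are defined by
\begin{equation}\label{cohen}
\fl \sum_{N\ge1}\frac{H(r,N)}{N^\nu}
=\frac{(-1)^{[r/2]}(r-1)!}{2^{r-1}\pi^r}\,\zeta(2\nu)
\sum_{N\ge1,\ (-1)^rN\equiv0,1\,(4)}\frac{L(r,\chi_{(-1)^rN})}{N^{\nu-r+1/2}},
\end{equation}
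where $\chi_D$ is the Kronecker symbol, and $H(1,N)=H(N)$. For $r\ge2$ let ${\cal H}_r(\nu)$ be the continuation of (\ref{cohen}) divided by $\zeta(1-2r)$, and put ${\cal H}_1(s)=-12K_s$. With $\sigma_r=(-1)^{r(r+1)/2}$ we shall obtain, for all integers $s>r\ge1$,
\begin{eqnarray}
\fl {\cal H}_s(r)=\kappa\,{\cal H}_r(s),\qquad
\kappa=(-1)^{r(s+1)}\,
\frac{\Gamma(r+\frac12)\Gamma(s-r+\frac12)}{\sqrt\pi\,\Gamma(s+\frac12)}\,
\frac{\zeta(2r)}{\zeta(2s)},\label{exp1}\\
\fl (1+\sigma_s2^s)\left[\bar Z_{2s+1}(r)-{\cal H}_s(r)\right]
=\kappa\,(1+\sigma_r2^r)\left[\bar Z_{2r+1}(s)-{\cal H}_r(s)\right].\label{exp2}
\end{eqnarray}

The proof passes through a double Dirichlet series of quadratic characters. Its relation to Eisenstein series of half-integral weight is due to Siegel \cite{siegel56} and to Goldfeld and Hoffstein \cite{gh}. Its functional equations are known \cite{shintani,is,blomer}, with arbitrary ramification in \cite{ktw}, and our exchange corresponds to the reflection $(u,w)\to(1-u,u+w-\frac12)$ among them. That reflection mixes discriminants of both signs, whereas a positive lattice sees only one. What we add is that at integer points the other sign drops out, apart from one polar term, that the remaining coefficients are rational, and that lattices on either side produce all the resulting sums. A related exchange in integral weight is the Rogers--Zudilin method \cite{zudilin}.

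To prove (\ref{main}) and (\ref{main1}) we may take $s>r\ge1$. Put $u=s-r+\frac12$, so that $u\ge\frac32$. Multiplying $Q$ by a positive rational multiplies $Z_\Lambda$ at an integer by a rational. As the rank is odd, we may therefore assume that $\det\Lambda$ is a square. Fix a finite set $S$ of primes containing $2$. We call $\Lambda$ \emph{admissible} if, in addition, $\Lambda_p=\Lambda\otimes\Z_p$ is unimodular for all $p\notin S$. Every lattice of square determinant is admissible for some $S$.

Throughout, $m$ and $n$ are positive integers prime to $S$, and $t$ is a squarefree product of primes of $S$. We write
\[
\fl L_S(w,D)=\sum_n\leg Dn n^{-w},\qquad \zeta_S(w)=\sum_nn^{-w},\qquad
\rho=\prod_{p\in S}\Big(1-\frac1p\Big).
\]
If $\pm tm$ is not a square, partial summation gives
\begin{equation}\label{log}
L_S(w,\pm tm)={\cal O}(1+\log m)\quad\mbox{uniformly for }w\ge1 .
\end{equation}
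Let $G=\prod_{p\in S}\Q_p^\times/\Q_p^{\times2}$. For $\gamma\in G$ define the absolutely convergent sum
\begin{equation}\label{W}
W_\gamma=\sum_{tm\in\gamma}(tm)^{-u}L_S\big(r,(-1)^rtm\big).
\end{equation}
In the single case $r=1$, $\gamma=-1$, we add to the right hand side the term
\begin{equation}\label{polar}
-(-1)^s\,\frac\pi2\,\rho\,\frac{\zeta_S(2s-1)}{\zeta_S(2s)} .
\end{equation}
We shall express the constants of both ranks through the $W_\gamma$.

The local data of a lattice of rank $d=2k$ are as follows. Let $\delta_p(y)$ be the density of the values of $Q$ on $\Lambda_p$, where $\Lambda_p$ and $\Z_p$ have measure one. Let $g_p(x)$ be the mean of $e_p(xQ)$ over $\Lambda_p$, where $e_p(x)=\exp(2\pi i\{x\}_p)$ and $\{x\}_p$ is the $p$-adic fractional part. Both functions are invariant under squares of units. Splitting off $p\Lambda_p$ gives
\begin{equation}\label{rec}
\fl \delta_p(y)=\delta^0_p(y)+p^{2-d}\delta_p(y/p^2),\qquad
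g_p(x)=g^0_p(x)+p^{-d}g_p(p^2x).
\end{equation}
The gradient of $Q$ does not vanish on $\Lambda_p\setminus p\Lambda_p$. Hence $\delta_p^0$ is rational valued, locally constant and compactly supported, and its Fourier transform $g_p^0$ is locally constant and compactly supported.

Representing $\gamma\in G$ by elements $y_p$ of valuation $0$ or $1$, put
\begin{equation}\label{aF}
\fl a(\gamma)=\prod_{p\in S}\sum_{j\in\Z}p^{-2ju}\delta_p(p^{2j}y_p),\qquad
F(\gamma)=\prod_{p\in S}\sum_{j\in\Z}p^{-2ju}g_p(p^{2j}y_p).
\end{equation}
We use $a$ in rank $2r+1$ and $F$ in rank $2s+1$, where $0<u<k$. By (\ref{rec}) each sum has finitely many terms apart from convergent geometric tails, whose ratios are rational because $2u\in\Z$. So $a(\gamma)$ is rational. Also $F(\gamma)$ is cyclotomic, and raising roots of unity to a power $c$ prime to $S$ sends $F(\gamma)$ to $F(c\gamma)$.

We need Siegel's theorem \cite{siegel35} in two forms. For $d\ge3$, the genus average of the number of vectors with $Q(\bm l)=N>0$ is
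\begin{equation}\label{S1}
{\cal R}(N)=\frac{\pi^kN^{k-1}}{\Gamma(k)\sqrt{\det\Lambda}}\prod_p\delta_p(N),
\end{equation}
the product being taken over increasing $p$. For $d\ge5$ and $z>0$, with $g=\prod_pg_p$,
\begin{equation}\label{S2}
\sum_{N>0}{\cal R}(N)e^{-2\pi Nz}
=\frac1{\sqrt{\det\Lambda}}\sum_{x\in\Q}\frac{g(x)}{[2(z+ix)]^{k}} .
\end{equation}

Consider first an admissible lattice of rank $2r+1$. Let $p\notin S$, let $N\in\Z_p$ have valuation $0$ or $1$, and put $\chi=\leg{(-1)^rN}p$. Counting solutions modulo $p$ gives $\delta_p(N)=(1-p^{-2r})/(1-\chi p^{-r})$, and $\delta_p^0=1-p^{-2r}$ on $p\Z_p$. Since $2u+2r-1=2s$, equation (\ref{rec}) yields
\[
\fl \sum_{j\ge0}p^{-2ju}\delta_p(p^{2j}N)
=\frac{1-p^{-2r}}{1-p^{-2s}}\left[\frac1{1-\chi p^{-r}}+\sum_{j\ge1}p^{-2ju}\right].
\]
The bracket is the Euler factor at $p$ of the sum in (\ref{W}) restricted to $m$ with a fixed squarefree part. Summing (\ref{S1}) against $N^{-s}$, one squarefree part at a time, we get
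\begin{equation}\label{I}
\bar Z_\Lambda(s)=\frac{\pi^{r+1/2}}{\Gamma(r+\frac12)\sqrt{\det\Lambda}}\,
\frac{\zeta_S(2s)}{\zeta_S(2r)}\sum_{\gamma\in G}a(\gamma)W_\gamma .
\end{equation}

For $r=1$ two comments are needed. The only conditionally convergent factor is the Euler product of a non-principal $L$-function at $1$, which converges to its value. Next, a positive ternary space of square determinant is the space of pure quaternions in a definite quaternion algebra. At a prime where the algebra ramifies it represents $y\ne0$ exactly when $-y$ is not a square, and at other primes it represents every $y$ \cite{omeara}. There is at least one ramified prime, and it lies in $S$. Hence $a(-1)=0$, and the term (\ref{polar}) does not enter (\ref{I}).

Now take an admissible lattice of rank $d=2s+1$. For the moment let $w$ be real with $1<w<k-1$, and let $u=k-w$, also in (\ref{aF}). At $w=r$ this is the previous $u$. The term $x=0$ of (\ref{S2}) is the counterterm that appears in (\ref{C}). Removing it and taking the Mellin transform gives
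\begin{equation}\label{mellin}
\bar Z_\Lambda(w)=\frac{\pi^w\Gamma(u)}{\Gamma(k)\sqrt{\det\Lambda}}
\sum_{x\ne0}g(x)(2ix)^{-u},
\end{equation}
with the principal branch. Since $g(x)={\cal O}(q^{-k})$ when $x$ has denominator $q$, the sum is majorized by a multiple of $\zeta(u)\zeta(w)$. This justifies termwise integration.

Write $x>0$ as $th^2m/n$, where $m$ and $n$ are coprime and the positive rational $h$ involves only primes of $S$. The Gauss sums at the primes dividing $n$ contribute $\varepsilon_n^d\leg{tm}n n^{-k}$, with $\varepsilon_n=1$ or $i$ for $n\equiv1$ or $3\pmod4$. The Jacobi symbol enforces coprimality, and summation over $h$ gives
\begin{equation}\label{xsum}
\sum_{x>0}g(x)x^{-u}=\sum_{t,m,n}F(tmn)\,\varepsilon_n^d\leg{tm}n(tm)^{-u}n^{-w}.
\end{equation}
The terms with $x<0$ in (\ref{mellin}) are the complex conjugates of those with $x>0$.

Let $\Delta$ run over the numbers $\pm t$. The symbols $\leg\Delta\cdot$ are all the characters of the group of unit classes in $G$, so there is a unique expansion
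\[
F(tn)=\sum_\Delta f(t,\Delta)\sqrt\Delta\,\leg\Delta n .
\]
The $f(t,\Delta)$ are real because $F(-\gamma)=\overline{F(\gamma)}$. When $2u\in\Z$ they are rational, because raising roots of unity to the power $c$ multiplies $\sqrt\Delta$ by $\leg\Delta c$.

Put $\eta=0$ for $\Delta>0$ and $\eta=1$ for $\Delta<0$, and let $\phi=\pi(k-\eta)/2$. Checking the two residues of $n$ modulo $4$, we find
\[
\leg{-1}n^{\eta}\,{\rm Re}\left[i^\eta e^{-i\pi u/2}\varepsilon_n^d\right]
=\cos\left[\phi-\leg{-1}n\frac{\pi w}2\right].
\]
With $t'$ the squarefree part of $t|\Delta|$, it follows that
\begin{eqnarray}\label{split}
\fl \sum_{x\ne0}g(x)(2ix)^{-u}
=2^{1-u}\sum_{t,\Delta}f(t,\Delta)\sqrt{|\Delta|}\sum_m\leg\Delta m(tm)^{-u}\nonumber\\
\times\left[\cos\phi\cos\frac{\pi w}2\,L_S(w,t'm)
+\sin\phi\sin\frac{\pi w}2\,L_S(w,-t'm)\right].
\end{eqnarray}
At $w=r\ge2$ one of the two terms vanishes, and the bracket becomes
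\begin{equation}\label{bracket}
\cos\left(\phi-\frac{\pi r}2\right)L_S\big(r,(-1)^rt'm\big)
=\pm\frac1{\sqrt2}\,L_S\big(r,(-1)^rt'm\big).
\end{equation}

For $r=1$ we let $w\downarrow1$. The limit may be taken termwise by (\ref{log}), because $u$ stays above $\frac54$ near the limit and $\cos(\pi w/2)\zeta(w)$ stays bounded. The result is again (\ref{bracket}), except when $t'=1$ and $m$ is a square. In that case the zero of the cosine meets a pole with residue $\rho\prod_{p|m}(1-1/p)$. We have $\cot\phi=(-1)^s\,{\rm sgn}\,\Delta$ and
\[
\sum_{m\ {\rm square}}m^{-u}\prod_{p|m}\Big(1-\frac1p\Big)=\frac{\zeta_S(2s-1)}{\zeta_S(2s)},
\]
and ${\rm sgn}\,\Delta$ is the value of the character $\leg\Delta\cdot$ on the class $-1$. The extra contribution is therefore exactly the addition of (\ref{polar}) to $W_{-1}$.

For every $r\ge1$ we have thus obtained
\begin{eqnarray}
\bar Z_\Lambda(r)=\frac{\pi^r\Gamma(u)}{\Gamma(s+\frac12)\sqrt{\det\Lambda}}
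\sum_{\gamma\in G}b(\gamma)W_\gamma,\label{II}\\
b(t'm)=2^{1/2-u}\sum_\Delta\pm\sqrt{|\Delta|}\,(t'/t)^u f(t,\Delta)\leg\Delta m .\label{b}
\end{eqnarray}
Here $t$ is the squarefree part of $t'|\Delta|$ and the signs are those of (\ref{bracket}). As $u$ is half an odd integer, $b(\gamma)$ is rational. The map $F\mapsto b$ is composed of a finite Fourier transform, multiplication by non-zero constants, a permutation and another Fourier transform. It is therefore a linear bijection on the complex functions on $G$.

We next show that admissible lattices supply enough functions $a$ and $b$. Let $V$ be the rational space containing the lattice, let $p\in S$, and suppose that $Q(\bm e)=y\ne0$ for some $\bm e\in V_p$. Choose a $\Z_p$-lattice $\Lambda_0$ in $\bm e^\perp$ with $Q(\Lambda_0)\subset4py\Z_p$, and compare
\[
\Lambda_p'=\Z_p\bm e\oplus\Lambda_0,\qquad \Lambda_p''=p\Z_p\bm e\oplus\Lambda_0 .
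\]
The set $\Lambda_p'\setminus\Lambda_p''$ is stable under units, and $Q$ maps it into $y\Z_p^{\times2}$. Hence $\delta_p'-\delta_p''/p$ is a positive constant on $y\Z_p^{\times2}$ and vanishes elsewhere. The same combination of the local factors of $a$ is a non-zero multiple of the indicator of the class of $y$.

For the local factors of $F$, this combination is a non-zero multiple of the function $x\mapsto|x|_p^{-u}\Phi(xy)$, where
\[
\Phi(x)=\sum_{j\in\Z}|p^{2j}x|_p^u\int_{\Z_p^\times}e_p(p^{2j}xv^2)\,d^\times v
\]
depends only on the square class of $x$. The translates of $\Phi$ span all functions on $\Q_p^\times/\Q_p^{\times2}$ if none of its Fourier coefficients vanishes. The coefficient at a character $\omega$ is a positive multiple of Tate's integral \cite{tate}
\[
\sum_{j\in\Z}\alpha^j\int_{\Z_p^\times}e_p(p^jv)\,\omega(v)\,d^\times v,\qquad
\alpha=\omega(p)p^{-u}.
\]
If $\omega$ is non-trivial on units, one term survives, and it is a non-zero Gauss sum. Otherwise the sum is $(p\alpha-1)/[(p-1)\alpha(1-\alpha)]$, which is non-zero since $u>1$.

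The localizations of a lattice in $V$ can be prescribed independently at the primes of $S$ \cite{omeara}, and $a$ and $F$ are products over these primes. In rank at least $5$ we take for $V$ the sum of squares, which represents every $y$ at every $p$. Then the functions $a$, the functions $F$, and hence the functions $b$, each span all complex functions on $G$. In rank $3$, given $\gamma\ne-1$, choose $p\in S$ at which $-\gamma$ is not a square, and use the quaternion algebra ramified only at $p$ and $\infty$. Its pure quaternions contain admissible lattices and represent $\gamma$ at all primes of $S$. So in rank $3$ the functions $a$ span those vanishing at $-1$. Since $a$ and $b$ are rational, the same spanning statements hold over $\Q$.

We now use Euler's evaluation of $\zeta(2r)$ and $\zeta(2s)$ in (\ref{I}), and pass to ${\cal C}$ in (\ref{I}) and (\ref{II}). Over admissible lattices, the numbers $\pi^s\bar{\cal C}_\Lambda(s)$ in rank $2r+1$ and the numbers $\pi^r\bar{\cal C}_\Lambda(r)$ in rank $2s+1$ both span
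\[
\pi^{s+1/2}\sum_{\gamma\in G}\Q\,W_\gamma ,
\]
except that the first family omits $\gamma=-1$ when $r=1$. Taking the union over $S$ proves (\ref{main}).

For (\ref{main1}), write $N=th^2m$ in (\ref{cohen}) with $r=1$, $\nu=s$, and sum over the integer $h$. This expresses $\sum H(N)N^{-s}$ as $\zeta(2s)/\pi$ times a rational combination $\sum c(\gamma)W_\gamma$ of the uncorrected sums (\ref{W}), in which
\[
\fl c(-1)=\prod_{p\in S}\left[\frac1{1-1/p}+\sum_{j\ge1}p^{-2ju}\right]
=\frac1\rho\prod_{p\in S}\frac{1-p^{-2s}}{1-p^{1-2s}}\ne0 .
\]
Including (\ref{polar}) adds $-(-1)^s\zeta(2s-1)/2$. Thus
\begin{equation}\label{KW}
K_s=\frac{\zeta(2s)}\pi\sum_{\gamma\in G}c(\gamma)W_\gamma ,
\end{equation}
and $K_s$ supplies the missing $W_{-1}$ for every $S$. This proves (\ref{main1}). The proof is constructive: the coefficients of any one relation follow from Gauss sums at the primes of $S$ and finite linear algebra.

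We turn to (\ref{exp1}) and (\ref{exp2}), for which $S=\{2\}$. Let $W_+$ and $W_-$ be the sums $W_\gamma$ with $(-1)^rtm\equiv1$ and $5\pmod8$. Let $P$ be the total of the two sums with $(-1)^rtm\equiv3\pmod4$, and $R$ the total of the four with $t=2$. Put $X=2^{-2u}$, $Y=2^{-r}$ and
\[
\fl U=\frac{W_++W_-+P+R}{1-X},\qquad T=\frac{W_+}{1-Y}+\frac{W_-}{1+Y},\qquad
A=\frac{\pi^{r+1/2}\zeta(2s)}{\Gamma(r+\frac12)\zeta(2r)} .
\]
For $\Z^d$ one has $g=g_*^d$, where $g_*(x)$ is the mean of $e^{2\pi ixl^2}$ over $l\in\Z$. For coprime positive $l_1,q$,
\begin{equation}\label{gauss}
\sqrt q\,g_*(l_1/q)=\left\{
\begin{array}{ll}
\varepsilon_q\leg{l_1}q,&q\mbox{ odd},\\[1mm]
0,&q\equiv2\pmod4,\\[1mm]
(1+i)\,\varepsilon_{l_1}^{-1}\leg q{l_1},\quad&q\equiv0\pmod4 .
\end{array}\right.
\end{equation}

In dimension $2r+1$ the function $g_2^0$ is supported in $\frac18\Z_2$. Fourier inversion gives $\delta_2=1-\sigma_rY$ on the classes of $P$ and $R$, and $\delta_2=1+\sigma_rY\pm2\sigma_rY^2$ on those of $W_\pm$. It also gives $\delta_2(4N)=1+\sigma_rY-2Y^2+2Y^2\delta_2(N)$. Equations (\ref{I}) and (\ref{cohen}), with (\ref{KW}) when $r=1$, become
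\begin{equation}\label{low}
\fl \bar Z_{2r+1}(s)=A\left[\frac{1+2\sigma_rXY}{1+\sigma_rY}\,U+2\sigma_rY\,T\right],
\qquad {\cal H}_r(s)=2\sigma_rYA\,(XU+T).
\end{equation}
Since $2XY^2=4^{-s}$, their difference is
\begin{equation}\label{lowdiff}
\bar Z_{2r+1}(s)-{\cal H}_r(s)=\frac{A(1-4^{-s})}{1+\sigma_rY}\,U .
\end{equation}

For $r\ge2$, let ${\cal E}_r$ be the Dirichlet series obtained from $\bar Z_{2r+1}$ by keeping only the $x$ with odd denominator in (\ref{S2}). This replaces $\delta_2$ by the indicator of $\Z_2$, so that ${\cal E}_r(s)=A(1-4^{-s})U/(1-Y^2)$. These computations hold for all large real $s$. Hence, as meromorphic functions,
\begin{equation}\label{E}
\bar Z_{2r+1}-{\cal H}_r=(1-\sigma_r2^{-r})\,{\cal E}_r\qquad(r\ge2).
\end{equation}

In dimension $2s+1$ put
\[
\fl A'=\frac{2\pi^r\Gamma(u)}{\Gamma(s+\frac12)},\qquad
\xi=2^{-u}\cos\frac{\pi u}2=\sigma_{s-r}2^{r-s-1},\qquad
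\tau=\sigma_s\sigma_{s-r}=(-1)^{r(s+1)}\sigma_r .
\]
Let $A'J_j$ be the contribution of $x=\pm2^jm/n$ to (\ref{mellin}) at $w=r$. The passage from (\ref{xsum}) to (\ref{II}) applies to each $j$ separately. So the coefficients can be read off termwise, also for $r=1$, where $W_+$ includes (\ref{polar}). From (\ref{gauss}),
\[
J_j=\left\{
\begin{array}{ll}
\xi X^{j/2}(W_++W_-+P),\quad&j\ge0\mbox{ even},\\
\xi X^{(j-1)/2}R,&j\ge1\mbox{ odd},\\
0,&j=-1,\\
\tau Y^{-j-1}\left[W_++(-1)^jW_-\right],&j\le-2 .
\end{array}\right.
\]
In the last line the phase is ${\rm Re}(i^r\varepsilon_m^{-d})$. It vanishes unless $m\equiv(-1)^r\pmod4$, in which case it equals $\tau$ and quadratic reciprocity gives $\leg nm=\leg{(-1)^rm}n$.

Summing over $j$, we find ${\cal E}_s(r)=A'\xi U$ and $\bar Z_{2s+1}(r)=A'(\xi U+\tau YT)$. We apply (\ref{E}) with $s$ in place of $r$ and use $\sigma_s2^{-s}\xi=\tau XY$. The result is
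\[
\fl {\cal H}_s(r)=\tau YA'(XU+T),\qquad
\bar Z_{2s+1}(r)-{\cal H}_s(r)=(1-\sigma_s2^{-s})A'\xi U .
\]
Comparison with (\ref{low}) and (\ref{lowdiff}) gives (\ref{exp1}) and (\ref{exp2}), with $\kappa=\tau A'/(2\sigma_rA)$.

In low dimensions no genus average remains, and we obtain the following identities.

({\it a}) For the short-range constants take $r=1$. Then $\kappa=-5/\pi^2$ for $s=2$ and $\kappa=63/(2\pi^4)$ for $s=3$, and (\ref{exp1}), (\ref{exp2}) give
\begin{eqnarray}
\fl {\cal C}(5|1)=\frac{20}{\pi^{3/2}}\left[2\sum_{N\ge1}\frac{H(N)}{N^2}-\zeta(3)\right]
-\frac{5\pi}3\,{\cal C}(3|2),\label{five}\\
\fl {\cal C}(7|1)=-\frac{210}{\pi^{5/2}}\left[2\sum_{N\ge1}\frac{H(N)}{N^3}+\zeta(5)\right]
-\frac{7\pi^2}4\,{\cal C}(3|3).
\end{eqnarray}
Here ${\cal C}(3|2)$ is proportional to the Casimir energy of a massless scalar field on the cubic three-torus, and ${\cal C}(3|3)$ to the van der Waals sum of the simple cubic crystal. We note that, in the normalization (\ref{C}), the five-dimensional number $-4.228709895\dots$ quoted in \cite{ct} is $Z_5(1)=\pi^{-1/2}{\cal C}(5|1)$.

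({\it b}) For $r=3$ and $4$, Cohen's series is itself a lattice sum. Kohnen's plus spaces of weights $\frac72$ and $\frac92$ are one-dimensional \cite{kohnen}. They contain Cohen's Eisenstein series \cite{cohen} and the theta series of the form $2Q$ on $E_7^*$ and on $A_1^*\oplus E_8$, where roots have $Q=2$. Hence ${\cal H}_3(\nu)=2^{-\nu}Z_{E_7^*}(\nu)$ and ${\cal H}_4(\nu)=2^{-\nu}Z_{A_1^*\oplus E_8}(\nu)$. The pairs $(r,s)=(1,3)$, $(2,3)$ and $(3,4)$ give
\begin{eqnarray}
Z_3(3)=\frac{2\pi^4}{63}\left[5Z_{E_7^*}(1)-9Z_7(1)\right],\\
Z_5(3)=\frac{10\pi^2}{21}\left[Z_{E_7^*}(2)-3Z_7(2)\right],\\
Z_{E_7^*}(4)=-\frac{7\pi^2}5\,Z_{A_1^*\oplus E_8}(3).
\end{eqnarray}

({\it c}) There are also relations among cubic sums alone. Let $r=1$ and $d=2s+1$ with $s=2$ or $3$. We have $M_d=2Z_{D_d}-Z_d$, and we put $B_d=Z_{D_d^*}-Z_d$, which is the sum over the centres of the cubes. In (\ref{mellin}), $M_d$ replaces $g_*(x)$ by $g_*(4x)-g_*(x)=g_*(x+\frac12)$, and $B_d$ replaces it by $2g_*(x/4)-g_*(x)$. By (\ref{gauss}) the contributions, in units of $A'$, are
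\[
\begin{array}{c|cc}
j&M_d(1)&B_d(1)\\ \hline
\ge2&0&J_j\\
1&0&-J_1\\
0&0&\xi(W_++W_--P)\\
-1&R/(2\xi)&\tau(W_+-W_-)\\
-2&\tau P/2&0\\
-3&-J_{-3}&0\\
\le-4&J_j&0
\end{array}
\]
Since $Y=\frac12$, the term $W_+$ cancels in the two combinations
\[
\fl M_d(1)=A'\left[\frac R{2\xi}+\frac{\tau P}2+\frac{\tau W_-}3\right],\qquad
B_d(1)-Z_d(1)=-A'\left[2\xi(P+R)+\frac{4\tau W_-}3\right].
\]
Put $\lambda=16\zeta_S(2s)/\pi$. By the derivation of (\ref{I}), the terms of $Z_3(s)$ with $|\bm l|^2\equiv1,2,3\pmod4$ add up to $\frac32\lambda P$, $\frac32\lambda R$ and $\lambda W_-$ respectively. The remaining terms add up to $4^{-s}Z_3(s)$. The sum $M_3(s)$ has the same parts with sign $(-1)^{|\bm l|^2}$, and $B_3(s)=4^s\lambda W_-$. Eliminating $P$, $R$ and $W_-$ gives
\begin{eqnarray}
M_5(1)=-\frac{10}{3\pi^2}\left[Z_3(2)+2M_3(2)\right],\\
M_7(1)=-\frac{14}{\pi^4}\left[5Z_3(3)+4M_3(3)\right],\\
B_5(1)-Z_5(1)=\frac5{6\pi^2}\left[3Z_3(2)-B_3(2)\right],\label{check}\\
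B_7(1)-Z_7(1)=\frac7{8\pi^4}\left[9Z_3(3)+B_3(3)\right].
\end{eqnarray}

Equation (\ref{check}) can be checked by hand against published tables. The functional equation gives $B_5(1)=\frac12M_5(\frac32)$, and $M_5(\frac32)=-4.086652\dots$ \cite{bcs}. The simple and body-centred cubic constants of Jones and Ingham \cite{ji} give $Z_3(2)\approx16.5323$ and $Z_3(2)+B_3(2)\approx\frac{16}9\times22.6387$. With the value of $Z_5(1)$ quoted above, both sides of (\ref{check}) are $2.1854$ to four decimals.

Finally, we indicate the limits of these results. They relate constants to one another and do not evaluate any odd-dimensional constant in terms of Dirichlet $L$-values. The points $d=2\nu+1$, which include ${\cal C}(3|1)$, are fixed by the exchange and receive no new information. For a lattice whose genus has several classes, the law concerns the genus average. We make no claim of linear independence, and in particular we do not prove that the last term of (\ref{main1}) lies outside ${\cal M}(3|s)$.

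\end{document}
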